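\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\ff{{\bf F}}
\def\co{\colon}
\def\cs{\mathop{\#}}
\newcommand\qpd{q^{\rm PD}}
\newcommand\qtop{q^{\rm TOP}}
\newcommand\qdiff{q^{\rm DIFF}}
\newcommand\calh{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Hausmann--Weinberger invariant in three categories]{The Hausmann--Weinberger Invariant for 4--Manifolds and for Poincar\'e Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausmann--Weinberger invariant, four-manifold, Poincar\'e complex, twisted signature, direct product}


\begin{abstract}
For a given fundamental group, the Euler characteristic can be minimized over closed oriented 4--manifolds or over 4--dimensional Poincar\'e complexes. We prove that the two minima can take any values allowed by the obvious inequality, even for word-hyperbolic groups. For large direct powers of a group that is not perfect, we prove that smooth manifolds attain the homological lower bound asymptotically, and attain it up to parity if the abelianization is torsion free.
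\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group $G$ is the fundamental group of a closed oriented 4--manifold, and the smallest Euler characteristic that occurs is the invariant $q(G)$ of Hausmann and Weinberger~\cite{hw}. It has three versions, $\qdiff$, $\qtop$ and $\qpd$, according to whether one allows smooth manifolds, topological manifolds, or finite oriented 4--dimensional Poincar\'e complexes. For a field $\ff$ put
$$\mu_\ff(G)=2-2\beta_1(G;\ff)+\beta_2(G;\ff),$$
and let $\mu(G)$ be the maximum over all fields. With $\operatorname{def}(G)$ denoting the deficiency, the estimates of~\cite{hw} read
\begin{equation}\label{bounds}
\mu(G)\le \qpd(G)\le \qtop(G)\le \qdiff(G)\le 2-2\operatorname{def}(G).
\end{equation}

Computing $q$ is Problem 4.59 of~\cite{ki}. Kotschick~\cite{ko} treated surface groups and products of two of them, and Kirk and Livingston~\cite{kl} treated free abelian groups. Later work covers classes of right-angled Artin groups~\cite{hd}, finite groups~\cite{ah} and 3--manifold groups~\cite{sw}. Kotschick asked whether $\qtop=\qdiff$, and~\cite{kl} ends by asking how $q$ depends on the choice among all three categories. In~\cite[Section 2]{kl2} the Poincar\'e case is proposed as a step toward the topological one.

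Two recent results show that the three invariants are distinct. Miller Eismeier~\cite{me} used Rokhlin's theorem to find a group with $\qtop<\qdiff$. The Poincar\'e duality group of~\cite{oa}, which comes from the failure of the disk embedding theorem, has $\qpd<\qtop$ by~\cite[Corollary 3.5.1]{hi}. In both cases one shows that a manifold with one particular Euler characteristic would have properties that no manifold in the category has. Such an argument gives a difference of at least one, but no larger bound. Our main result determines all pairs of values that $\qpd$ and the manifold invariants can take.

\begin{theorem}\label{mainthm}
For any integers $a\le b$ there is a word-hyperbolic group $G$ with
$$\mu(G)=\qpd(G)=a\qquad\text{and}\qquad \qtop(G)=\qdiff(G)=b.$$
\end{theorem}

Thus any lower bound for $q$ that is valid for Poincar\'e complexes can miss the true value by an arbitrarily large amount. This applies to the bounds obtained from finite covers, local coefficients, $l^2$--Betti numbers and cup products by means of duality alone. The proof uses neither gauge theory nor the results of~\cite{oa}. It rests on a lower bound special to manifolds, which estimates $b^+$ with one coefficient system and $b^-$ with another.

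The groups in Theorem~\ref{mainthm} are free products. Direct products behave in the opposite way: the calculation of $q(\zz^n)$ in~\cite{kl} is, for large $n$, a case of a general theorem. We write $d(A)$ for the least number of generators of $A$.

\begin{theorem}\label{prodthm}
Let $G$ and $H$ be finitely presented groups with $e=d(H_1(H))>0$, and let $A_n=G\times H^n$. The following hold for each of the three versions of $q$.
\begin{enumerate}
\item Both $q(A_n)$ and $\mu(A_n)$ equal $\frac12e^2n^2+O(n)$.
\item If $H_1(G)$ and $H_1(H)$ are torsion free, then for all large $n$
$$\mu(A_n)\le q(A_n)\le \mu(A_n)+\epsilon_n,$$
where $\epsilon_n\in\{0,1\}$ is the parity of $\mu(A_n)$.
\item Suppose further that $H_2(G)$ and $H_2(H)$ are torsion free, and that every class in $H^2(G)$ or $H^2(H)$ has square divisible by $2$. Then $q(A_n)=\mu(A_n)+\epsilon_n$ for all large $n$.
\end{enumerate}
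\end{theorem}

The upper bound in (\ref{bounds}) is at least $e^2n^2-O(n)$ for these groups, twice the correct value. Part (3) computes $q$ for large powers of free groups, orientable surface groups and classical knot groups. For example, if $\Sigma_g$ is the closed oriented surface of genus $g\ge1$ and $n$ is large, then
$$q\big(\pi_1(\Sigma_g)^n\big)=2-4gn+2g^2n(n-1)+2\lceil n/2\rceil .$$

Several ingredients come from earlier work. Wall~\cite[Corollary 5.4.1]{wa} discovered that the signature of a Poincar\'e complex need not be multiplicative in finite covers. What is needed here is to make such a failure visible in the cohomology of the group. Bounding $b^\pm$ by the cup product of the group, with constant coefficients, is the method of~\cite{kl2}. Theorem~\ref{prodthm} develops the 4--reductions of~\cite{kl}. The idea that direct factors can absorb homologically redundant relations appears, for presentations, in work of Harlander~\cite{ha}.

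\section{Notation and basic results}

Groups are finitely presented, and coefficients are integral unless indicated. A {\em Poincar\'e complex} is a finite connected complex $X$ with a class $[X]\in H_4(X)$ giving duality for all local coefficients. A closed connected oriented topological 4--manifold has the homotopy type of one.

A {\em character} of $G$ is a homomorphism $\psi\co G\to U(1)$, and $1$ denotes the trivial character. We write $H^i(-;\psi)$ for cohomology with coefficients in $\cc$ twisted by $\psi$, and $\beta_i(-;\psi)$ for its dimension. If $\pi_1(X)=G$, then a classifying space $BG$ is obtained from $X$ by attaching cells of dimension at least three. Hence
\begin{equation}\label{hopf}
H^i(G;\psi)\to H^i(X;\psi)\ \text{ is bijective for $i\le 1$ and injective for $i=2$.}
\end{equation}

For a Poincar\'e complex $X$, the cup product gives a nonsingular Hermitian form on $H^2(X;\psi)$. Let $b^\pm(X;\psi)$ be its positive and negative indices and $\sigma(X;\psi)$ its signature. Duality gives $\beta_{4-i}(X;\psi)=\beta_i(X;\psi)$, so
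\begin{equation}\label{half}
\tfrac12\big(\chi(X)\pm\sigma(X;\psi)\big)=\beta_0(X;\psi)-\beta_1(X;\psi)+b^\pm(X;\psi).
\end{equation}

The one fact about manifolds that our lower bound needs is the twisted signature theorem. For a closed oriented topological 4--manifold $M$ and any character $\psi$ of $\pi_1(M)$,
\begin{equation}\label{sigthm}
\sigma(M;\psi)=\sigma(M).
\end{equation}
For smooth $M$ this is a case of the Atiyah--Singer index theorem. A proof for topological $M$ is given in~\cite[Theorem 13.1]{fnop}.

\section{Bounds on $\qtop(G)$}

A class $\alpha\in H_4(G)$ defines a possibly singular Hermitian form $(x,y)\mapsto\langle x\cup\bar y,\alpha\rangle$ on $H^2(G;\psi)$.

\begin{definition}
Let $m^+$ and $m^-$ be the largest dimensions of subspaces on which this form is positive and negative semidefinite, respectively. Put
$$\kappa^\pm(G,\alpha;\psi)=\beta_0(G;\psi)-\beta_1(G;\psi)+m^\pm$$
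and
$$\nu(G)=\min_{\alpha\in H_4(G)}\Big(\max_\psi\kappa^+(G,\alpha;\psi)+\max_{\psi'}\kappa^-(G,\alpha;\psi')\Big).$$
\end{definition}

The integers $\kappa^\pm$ are bounded in terms of a presentation of $G$, so the extrema exist. Note that $m^\pm$ is the positive or negative index of the form plus its nullity.

\begin{theorem}\label{lower}
For every $G$ we have $\mu_\qq(G)\le\nu(G)\le\qtop(G)$.
\end{theorem}

\begin{proof}
For the first inequality take $\psi=\psi'=1$ and use $m^++m^-\ge\beta_2(G;\cc)$.

For the second, let $M$ be a closed oriented 4--manifold with $\pi_1(M)=G$, and let $\alpha$ be the image of $[M]$ in $H_4(G)$. The injection $H^2(G;\psi)\to H^2(M;\psi)$ preserves the forms. A positive semidefinite subspace of $H^2(M;\psi)$ meets a maximal negative definite one trivially, so $m^+\le b^+(M;\psi)$. In the same way $m^-\le b^-(M;\psi)$. Now (\ref{hopf}), (\ref{half}) and (\ref{sigthm}) give, for any two characters,
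$$\kappa^+(G,\alpha;\psi)\le\tfrac12\big(\chi(M)+\sigma(M)\big),\qquad
\kappa^-(G,\alpha;\psi')\le\tfrac12\big(\chi(M)-\sigma(M)\big).$$
Adding these shows that $\nu(G)\le\chi(M)$.
\end{proof}

\begin{lemma}\label{additive}
The quantities $\mu_\qq-2$ and $\nu-2$ are additive under free products.
\end{lemma}

\begin{proof}
Let $G=G_1*G_2$, so that $BG=BG_1\vee BG_2$. The claim for $\mu_\qq$ is immediate. A class $\alpha\in H_4(G)$ is an arbitrary pair $(\alpha_1,\alpha_2)$, and a character $\psi$ is an arbitrary pair $(\psi_1,\psi_2)$. By the Mayer--Vietoris sequence, $\beta_0-\beta_1-1$ is additive and $H^2(G;\psi)$ is the orthogonal sum of the $H^2(G_i;\psi_i)$. Therefore
$$\kappa^\pm(G,\alpha;\psi)=\kappa^\pm(G_1,\alpha_1;\psi_1)+\kappa^\pm(G_2,\alpha_2;\psi_2)-1,$$
and the maxima and the minimum can be taken in each factor separately.
\end{proof}

\section{The basic example}

In this section we construct a group for which $\qtop-\qpd$ is exactly one. We will find a 4--manifold $W$ bounded by two lens spaces. They can be glued to each other by a homotopy equivalence, or joined by a cobordism $D$ of Euler characteristic one, and the fundamental group is the same either way.

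Let $C=\zz/5$ and $\zeta=e^{2\pi i/5}$. Let $S$ be the quintic del Pezzo surface, that is, $\cc P^2$ blown up at four general points. It is simply connected, with $\chi(S)=7$, $b^+=1$ and $b^-=4$. It is also the moduli space of stable rational curves with five marked points, and $C$ acts by permuting the markings cyclically. The next two lemmas are classical.

\begin{lemma}\label{delpezzo}
The action has exactly two fixed points. The eigenvalues of a generator on the tangent spaces there are $(\zeta,\zeta^{-1})$ and $(\zeta^2,\zeta^{-2})$. Each of the five eigenspaces of $H^2(S;\cc)$ is a line. The Hermitian intersection form is positive on the invariant line and negative on the other four.
\end{lemma}

\begin{proof}
The singular curves form ten lines in $S$, indexed by pairs of markings and permuted freely by $C$. No point is on more than two of these lines, so they contain no fixed point. A fixed configuration of five distinct points is an orbit of a M\"obius transformation of order five. Up to equivalence there are two of these, $(\zeta^{jk})_{k\in\zz/5}$ for $j=1,2$. The tangent space at such a configuration is the quotient of the sum of the five tangent lines by $\mathfrak{sl}_2(\cc)$. The sum is the regular representation, and the eigenvalues on $\mathfrak{sl}_2(\cc)$ are $1,\zeta^{\pm j}$. This leaves $\zeta^{\pm2j}$.

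By the Lefschetz formula each nontrivial element has trace zero on $H^2(S;\cc)$, which is therefore the regular representation. The eigenspaces are orthogonal, and the canonical class is invariant with square $5$. Since $b^+=1$, the signs are as stated.
\end{proof}

Remove small invariant open balls about the fixed points of $S$, and let $D$ be the quotient of what remains. Then $\pi_1(D)=C$ and $\chi(D)=(7-2)/5=1$. Write $\partial D=L_1\sqcup L_2$, with the boundary orientation. The inclusions identify each $\pi_1(L_i)$ with $C$.

\begin{lemma}\label{lens}
There is an orientation-reversing homotopy equivalence $h\co L_1\to L_2$ inducing the identity of $C$.
\end{lemma}

\begin{proof}
The universal covers are the unit spheres of the two tangent representations, both oriented by the same rule from the complex structure. After normalization, $(z,w)\mapsto(z^2,w^2)$ is an equivariant map of degree $4$ from the first to the second. Altering it on one free orbit of small balls changes the degree by any chosen multiple of $5$. So there is an equivariant map of degree $-1$. Its quotient is a homotopy equivalence by Whitehead's theorem.
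\end{proof}

We next use the strict hyperbolization of Charney and Davis~\cite[Theorem 7.6]{cd}, which builds on~\cite{dj}. To a closed connected oriented PL manifold with a triangulation $K$ it assigns a closed connected oriented PL manifold $\calh(K)$ with a locally CAT$(-1)$ metric. This manifold is a union of pieces $\calh(\tau)$, one for each simplex $\tau$ of $K$, which intersect as the simplices do. For a vertex $v$ the piece $\calh(v)$ is a point, and its link is PL homeomorphic to the link of $v$, preserving orientation. All of this is natural under simplicial automorphisms.

Choose a $C$--invariant smooth triangulation $K$ of $S$ with the two fixed points as vertices, and let $Y=\calh(K)$. Then $Y$ is aspherical, $\pi_1(Y)$ is word-hyperbolic, and $C$ acts on $Y$ preserving orientation. A fixed point of $Y$ lies in $\calh(\tau)$ for a smallest $\tau$. This simplex is invariant, so its barycenter is fixed, and $\tau$ is one of the two fixed vertices. Thus $Y$ has exactly two fixed points, with the same oriented equivariant links as in $S$.

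Form $W$ from $Y$ in the way that $D$ was formed from $S$. Then $\partial W=L_1\sqcup L_2$, and $\Gamma=\pi_1(W)$ is an extension
$$1\to\pi_1(Y)\to\Gamma\to C\to1.$$
Each composite $C=\pi_1(L_i)\to\Gamma\to C$ is the identity. Take $h$ to be cellular, let $Z$ be its mapping cylinder, and define
$$M=W\cup_{L_1\sqcup L_2}(-D),\qquad X=W\cup_{L_1\sqcup L_2}Z.$$
The space $M$ is a closed oriented PL 4--manifold, so it is smoothable. The pair $(Z,L_1\sqcup L_2)$ is homotopy equivalent to $(L_2\times I,L_2\times\partial I)$. Since $h$ reverses orientation, $X$ is a union of two oriented Poincar\'e pairs along their common boundary, and so it is a Poincar\'e complex~\cite[Theorem 2.1]{wa}. We have $\chi(M)=\chi(X)+1$.

By van Kampen's theorem $M$ and $X$ have the same fundamental group $G_0$. It is the HNN extension of $\Gamma$ that identifies the two peripheral copies of $C$. As an HNN extension of a word-hyperbolic group over a finite subgroup, $G_0$ is word-hyperbolic.

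\begin{theorem}\label{basic}
We have $\mu_\qq(G_0)=\chi(X)$ and $\nu(G_0)=\chi(M)=\chi(X)+1$.
\end{theorem}

\begin{proof}
Let $\psi$ be the character of $G_0$ that extends $\Gamma\to C\subset U(1)$ and is trivial on the stable letter. Let $\theta$ denote either $1$ or $\psi$.

First we compute signatures. The groups $H^1(L_i;\theta)$ and $H^2(L_i;\theta)$ vanish. It follows that
$$H^2(W,\partial W;\theta)\to H^2(X;\theta)\to H^2(W;\theta)$$
are isomorphisms, and that $H^2(M;\theta)$ is the orthogonal sum of $H^2(W,\partial W;\theta)$ and $H^2(-D,\partial D;\theta)$. Hence $\sigma(X;\theta)=\sigma(M;\theta)+\sigma(D;\theta)$. Up to a positive factor, the form on $H^2(D,\partial D;\theta)$ is the form on the corresponding eigenspace of $H^2(S;\cc)$. Lemma~\ref{delpezzo} and (\ref{sigthm}) now give
\begin{equation}\label{defect}
\sigma(X;1)=\sigma(M)+1,\qquad \sigma(X;\psi)=\sigma(M)-1.
\end{equation}

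Next we compare $X$ with $BG_0$. Let $Y_0$ be the fivefold cover of $W$, which is $Y$ with two balls removed. Since $Y$ is aspherical, $H^2(\pi_1(Y);\cc)\to H^2(Y_0;\cc)$ is an isomorphism. Passing to eigenspaces shows that $H^2(\Gamma;\theta)\to H^2(W;\theta)$ is an isomorphism. Because $C$ is finite, the Mayer--Vietoris sequences of the HNN extension give
$$H^2(G_0;\theta)\cong H^2(\Gamma;\theta),\qquad H_4(G_0;\qq)\cong H_4(\Gamma;\qq)\cong H_4(Y;\qq)_C\cong\qq .$$
Therefore $H^2(G_0;\theta)\to H^2(X;\theta)$ is an isomorphism. Taking $\theta=1$ proves that $\mu_\qq(G_0)=\chi(X)$.

Let $\alpha_0\in H_4(G_0)$ be the image of $[X]$. By (\ref{hopf}), (\ref{half}) and (\ref{defect}),
\begin{equation}\label{sum}
\kappa^+(G_0,\alpha_0;1)+\kappa^-(G_0,\alpha_0;\psi)=\chi(X)+\tfrac12\big(\sigma(X;1)-\sigma(X;\psi)\big)=\chi(X)+1.
\end{equation}
The two signatures in (\ref{defect}) are not both zero, so $\alpha_0$ is nonzero in $H_4(G_0;\qq)$.

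Any $\alpha\in H_4(G_0)$ is therefore rationally equal to $c\,\alpha_0$ for some $c\in\qq$, and its forms are $c$ times those of $\alpha_0$. If $c\ge0$, subspaces that are semidefinite for $\alpha_0$ are semidefinite of the same sign for $\alpha$. So (\ref{sum}) gives
$$\kappa^+(G_0,\alpha;1)+\kappa^-(G_0,\alpha;\psi)\ge\chi(X)+1.$$
If $c<0$ the signs are exchanged, and the same inequality holds with $1$ and $\psi$ interchanged. Thus $\nu(G_0)\ge\chi(X)+1=\chi(M)$. Theorem~\ref{lower} gives the reverse inequality.
\end{proof}

\section{Free products: the proof of Theorem~\ref{mainthm}}

Let $P$ be a fake projective plane~\cite{mu}. It is a closed complex hyperbolic surface with $\beta_1=0$ and $\beta_2=1$. Hence $\Pi=\pi_1(P)$ is word-hyperbolic and $\mu_\qq(\Pi)=\chi(P)=3$. By Theorem~\ref{lower}, $\nu(\Pi)=3$ as well. In the same way $S^1\times S^3$ shows that $\mu_\qq(\zz)=\nu(\zz)=0$.

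Given $a\le b$, put $r=b-a$ and choose integers $k,l\ge0$ with
$$2+r\big(\chi(X)-2\big)+k-2l=a.$$
Let $G$ be the free product of $r$ copies of $G_0$, $k$ copies of $\Pi$ and $l$ copies of $\zz$. This group is word-hyperbolic. Lemma~\ref{additive} and Theorem~\ref{basic} give $\mu_\qq(G)=a$ and $\nu(G)=b$.

The connected sum of $r$ copies of $X$, $k$ copies of $P$ and $l$ copies of $S^1\times S^3$ can be formed using balls in the interior of $W$. It is a Poincar\'e complex with fundamental group $G$ and Euler characteristic $a$. Using $M$ in place of $X$ gives a smooth manifold with fundamental group $G$ and Euler characteristic $b$. Therefore
$$a=\mu_\qq(G)\le\mu(G)\le\qpd(G)\le a,\qquad b=\nu(G)\le\qtop(G)\le\qdiff(G)\le b.$$
This proves Theorem~\ref{mainthm}.\qed

\section{Geometric reductions and graph decompositions}

We turn to direct products. In the constructions below, manifolds are smooth, closed, connected and oriented.

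Let $N$ be a 4--manifold with $\pi_1(N)$ generated by $g_1,\dots,g_m$. Let $M$ be another, and let $w_1,\dots,w_m\in\pi_1(M)$. Perform surgery on $M\cs N$ along circles representing the elements $g_iw_i^{-1}$. The new fundamental group is the quotient of $\pi_1(M)$ obtained by imposing on the $w_i$ all the relations that hold among the $g_i$. We call this a {\em reduction by $N$}. The Euler characteristic increases by $\chi(N)-2+2m$, and we call the increase the {\em cost}. Four operations will be used.
\begin{itemize}
\item Surgery on one circle imposes one relation, at cost $2$.
\item Reduction by $T^4$ makes four elements commute, at cost $6$. This is the 4--reduction of~\cite{kl}.
\item By~\cite{kl} there is a smooth $N$ with $\pi_1(N)=\zz^8$ and $\chi(N)=14$. Reduction by it makes eight elements commute, at cost $28$.
\item Reduction by $\Sigma_g\times T^2$ along $(a_1,b_1,\dots,a_g,b_g;w,w')$ has cost $4g+2$. It imposes $\prod[a_j,b_j]=1$, and makes $w$ and $w'$ commute with each other and with every $a_j$ and $b_j$.
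\end{itemize}

The second and third operations cost one for each pair of elements made to commute. To use them efficiently we need the following theorem, a case of the main result of~\cite{bklo}. {\em There is a $\delta>0$ such that, for all large $v$, the edges of a graph on $v$ vertices can be partitioned into copies of the complete graph $K_4$, provided that the number of edges is divisible by $6$ and every degree is divisible by $3$ and at least $(1-\delta)v$.}

\begin{lemma}\label{graph}
Fix $\Delta$. Let $\Lambda$ be a graph with an even number of edges whose complement has all degrees at most $\Delta$. If $\Lambda$ has sufficiently many vertices, its edges can be partitioned into copies of $K_4$ and $K_8$.
\end{lemma}

\begin{proof}
For each vertex $x$ choose $m(x)\in\{1,2,3\}$ congruent to $\deg x$ modulo $3$. By adding $3$ to at most seven of these numbers, make their sum divisible by $8$. Take $m(x)$ tokens labeled $x$. They can be divided into blocks of eight with distinct labels in each block: list them by label and deal them cyclically among the blocks, of which there are at least six.

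Call two tokens in one block a {\em bad pair} if their labels are not adjacent in $\Lambda$, or also occur together in another block. Choose a division, with distinct labels in each block, that has the fewest bad pairs. We claim that it has none. Let $\Lambda'$ be the graph joining two vertices if they are not adjacent in $\Lambda$ or occur in a common block. Its degrees are at most $\Delta+42$. Suppose that a token labeled $x$ belongs to a bad pair. When there are enough vertices, some $x'$ has distance at least three from $x$ in $\Lambda'$. Exchange the token with one labeled $x'$. The labels of each new pair were at distance at least two in $\Lambda'$. So they are distinct, they are adjacent in $\Lambda$, and they did not previously share a block. No two new pairs have the same labels. The number of bad pairs has dropped, which proves the claim.

The blocks now span edge-disjoint copies of $K_8$ in $\Lambda$. Removing them lowers $\deg x$ by $7m(x)\le42$ and leaves every degree divisible by $3$. The number of remaining edges is then divisible by $3$, and it is still even. The quoted theorem applies to what remains.
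\end{proof}

We also need sets with small intersections. For $n>2^{N+1}$ and $i\in\zz/n$ put
\begin{equation}\label{sidon}
S_i=\{\,i+2^a-1\ :\ 0\le a\le N\,\}\subset\zz/n .
\end{equation}
The differences $2^a-2^b$ with $a\ne b$ are nonzero and distinct modulo $n$. Thus $S_i$ has $N+1$ elements, one of which is $i$, and $|S_i\cap S_j|\le1$ for $i\ne j$.

\begin{theorem}\label{realize}
Fix a finite list of finite presentations, each with at least one generator. Let $G_i=F_i/R_i$, $1\le i\le n$, be taken from the list, with repetitions allowed. Put $d_i=\operatorname{rank}F_i$, $t_i=d_i-\beta_1(G_i;\qq)$ and $k_i=d(H_2(G_i))$. If $n$ is large enough, depending only on the list, there is a smooth 4--manifold $M$ with $\pi_1(M)=G_1\times\dots\times G_n$ and
\begin{equation}\label{formula}
\chi(M)=2-2\sum_i d_i+\sum_{i<j}d_id_j+\sum_i(k_i+2t_i)+\epsilon,
\end{equation}
where $\epsilon\in\{0,1\}$ is chosen to make the right side even.
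\end{theorem}

\begin{proof}
For each presentation $F/R$ on the list, with invariants $k$ and $t$, choose:
\begin{itemize}
\item $k$ elements $r\in R\cap[F,F]$ generating $H_2(F/R)=(R\cap[F,F])/[R,F]$, each written as a product of commutators;
\item $t$ elements $\rho\in R$ giving a basis of the image of $R$ in $F/[F,F]$;
\item finitely many normal generators $s$ of $R$.
\end{itemize}
The elements $r$ and $\rho$ generate $R$ modulo $[R,F]$. The subgroup $[R,F]$ is normally generated by the commutators $[s,x]$, where $x$ runs through the generators of $F$.

Start with a connected sum of copies of $S^1\times S^3$ having fundamental group $F_1*\dots*F_n$ and Euler characteristic $2-2\sum d_i$. Consider the graph whose vertices are all the generators, with an edge between any two from different factors. It has $\sum_{i<j}d_id_j$ edges. Let $z_j$ be the first generator of $F_j$. With $S_i$ as in (\ref{sidon}), call the $N$ elements $z_j$, $j\in S_i\setminus\{i\}$, the {\em auxiliaries} of $i$.

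For each $i$ perform the operations (A)--(C) below for the presentation $F_i/R_i$, using each auxiliary of $i$ at most once. This is possible if $N$ is large in terms of the list.
\begin{itemize}
\item[(A)] For each $r=\prod_{j=1}^g[u_j,v_j]$ take auxiliaries $y_1,y_1',\dots,y_g,y_g',w,w'$. Reduce by $\Sigma_g\times T^2$ along
$$(u_1y_1,v_1y_1',\dots,u_gy_g,v_gy_g';\,w,w').$$
{\em Reserve} the edge $ww'$ and the $4g$ edges from $w,w'$ to the $y_j,y_j'$. The cost is one more than the number of edges reserved.
\item[(B)] For each $s$ and each generator $x$ of $F_i$ take auxiliaries $y_1,\dots,y_4$. Reduce by $T^4$ along $(sy_1,xy_2,y_3,y_4)$, and reserve the six edges among $y_1,\dots,y_4$. The cost equals the number of edges reserved.
\item[(C)] Kill each $\rho$, at total cost $2t_i$.
\end{itemize}

An edge reserved by $i$ joins two factors indexed by $S_i\setminus\{i\}$. Since $|S_i\cap S_j|\le 1$, no edge is reserved twice. Each vertex meets at most $N^2$ reserved edges. So the complement of the graph of unreserved edges has degrees bounded independently of $n$, and we can finish as follows.
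\begin{itemize}
\item[(D)] If the number of unreserved edges is odd, make the ends of one of them commute by a single surgery. Partition the others by Lemma~\ref{graph}, and make the vertices of each $K_4$ and $K_8$ commute by a reduction.
\end{itemize}
The cost of (D) is the number of unreserved edges, rounded up to an even number. Every operation has even cost, so the resulting manifold $M$ satisfies (\ref{formula}).

All the relations imposed hold in $G_1\times\dots\times G_n$. It remains to show that in $\pi_1(M)$ each $R_i$ dies and the ends of each reserved edge commute. Fix $i$ and let $\bar F$ and $\bar R$ be the images of $F_i$ and $R_i$. No edge reserved by an index $j\ne i$ joins two factors indexed by $S_i$. Hence (D) makes $\bar F$ commute with every auxiliary of $i$, and makes two auxiliaries of $i$ commute unless $i$ itself reserved their edge.

In (A), the elements $w$ and $w'$ commute with $u_j$, $v_j$, $u_jy_j$ and $v_jy_j'$, and hence with $y_j$ and $y_j'$. The edge $y_jy_j'$ is not reserved, so $[u_jy_j,v_jy_j']=[u_j,v_j]$. The surface relation therefore says that $r=1$.

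In (B), the same argument shows that $y_3$ and $y_4$ commute with $y_1$ and $y_2$, and they commute with each other. The remaining relation is
$$[s,x]\,[y_1,y_2]=1.$$
It shows that $[s,x]$ commutes with $\bar F$. Consequently $[\bar R,\bar F]$ is central in $\bar F$. The elements $r$ and $\rho$ have died, so $\bar R=[\bar R,\bar F]$. Thus $\bar R$ is central in $\bar F$, and so $\bar R=[\bar R,\bar F]=1$. Finally, the displayed relation now gives $[y_1,y_2]=1$.
\end{proof}

\section{Direct products: the proof of Theorem~\ref{prodthm}}

Formula (\ref{formula}) is useful when each factor needs no more generators than its abelianization. This can be arranged by grouping factors. Compare~\cite{ww} for the case of trivial $G$.

\begin{lemma}\label{generators}
Let $f=d(H_1(G))$ and $e=d(H_1(H))>0$. For all large $m$ the group $G\times H^m$ is generated by $f+me$ elements.
\end{lemma}

\begin{proof}
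Choose generators $h_1,\dots,h_e,c_1,\dots,c_N$ of $H$ with each $c_a\in[H,H]$. Choose generators $g_1,\dots,g_f,c_1',\dots,c_L'$ of $G$ with each $c_b'\in[G,G]$. Index the copies of $H$ by $\zz/m$ and define $S_i\subset\zz/m$ by (\ref{sidon}). For large $m$ there are indices $i_1,\dots,i_L$ for which the sets $S_{i_b}$ are disjoint.

Let $\gamma_i$ have entry $h_1$ in coordinate $i$, and entry $c_a$ in coordinate $i+2^a-1$ for $1\le a\le N$. If $i=i_b$, give it also the entry $c_b'$ in $G$. All its other entries are trivial. Let $B$ be the subgroup generated by the $\gamma_i$, the elements $h_2,\dots,h_e$ of each copy of $H$, and $g_1,\dots,g_f$.

These $f+me$ elements generate the abelianization. In any one coordinate their entries generate the factor, so the intersection of $B$ with that factor is normal in it. The supports of any two of them share at most one coordinate. So the intersection contains the commutators of all pairs of entries in that coordinate, and hence the commutator subgroup of the factor. It follows that $B=G\times H^m$.
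\end{proof}

\begin{proof}[Proof of Theorem~\ref{prodthm}]
Fix $m\ge d(H_2(G))$ so large that Lemma~\ref{generators} holds for all exponents at least $m$, both for $G$ and for the trivial group. For large $n$ write
$$A_n=(G\times H^{m'})\times H^m\times\dots\times H^m,\qquad m\le m'<2m.$$
Present the first factor on $f+m'e$ generators and the others on $me$ generators. Only finitely many presentations are needed as $n$ varies, so Theorem~\ref{realize} applies.

(1) We have $\sum d_i=f+ne$, and the $d_i$, $k_i$ and $t_i$ are bounded. So (\ref{formula}) gives $\qdiff(A_n)\le\frac12e^2n^2+O(n)$. There is a prime $p$ with $\beta_1(H;\ff_p)=e$, and the K\"unneth formula gives $\mu_{\ff_p}(A_n)\ge\frac12e^2n^2-O(n)$. Now apply (\ref{bounds}).

(2) Here $t_i=0$, and $d_i$ is the first Betti number of the $i$th factor over every field. For each $j$, the group $H_2(G\times H^j)$ is the sum of $H_2(G)$, $j$ copies of $H_2(H)$ and a free abelian group. Its least number of generators is the maximum of $\beta_2(G\times H^j;\ff_p)$ over primes $p$, and the same holds with $G$ omitted.

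Among the primes that maximize $\beta_2(H;\ff_p)$, choose one that maximizes $\beta_2(G;\ff_p)$. Since $m\ge d(H_2(G))$, this prime maximizes $\beta_2(G\times H^j;\ff_p)$ for every $j\ge m$. It also maximizes $\beta_2(H^m;\ff_p)$. Thus every $k_i$ is the second $\ff_p$--Betti number of its factor, and $\mu(A_n)=\mu_{\ff_p}(A_n)$. By the K\"unneth formula, the right side of (\ref{formula}) is $\mu(A_n)+\epsilon_n$.

(3) We use the parity argument of~\cite{kl}. The group $H^2(A_n)$ is generated by classes pulled back from the factors and by products of two classes of degree one. The latter have square zero, so every square is divisible by $2$. Suppose that $X$ is a Poincar\'e complex with $\pi_1(X)=A_n$ and $\chi(X)=\mu(A_n)$. Then $H_2(X)\to H_2(A_n)$ is a surjection of free abelian groups of the same rank. It is therefore an isomorphism, and so is $H^2(A_n)\to H^2(X)$. The intersection form of $X$ is then even and unimodular, so its rank is even, and $\mu(A_n)$ is even. Hence $\qpd(A_n)\ge\mu(A_n)+\epsilon_n$, and (2) completes the proof.
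\end{proof}

\section{Remarks and questions}

For $a<b$ the groups of Theorem~\ref{mainthm} have elements of order five, and the construction depends on them. We do not know whether $\qtop-\qpd$ is unbounded on torsion free groups. The case that motivated~\cite{hw} also remains: if $G$ is the fundamental group of a Poincar\'e complex with the homology of $S^4$, is it the fundamental group of a homology 4--sphere? By Lemma~\ref{additive}, one such group with $\nu(G)>2$ would yield others with $\qtop$ arbitrarily large.

The bound $\nu$ holds equally for smooth and topological manifolds, so it says nothing about whether $\qdiff-\qtop$ is unbounded. Theorem~\ref{prodthm} does show that large differences between categories are unstable. If $H_1(G)$ is torsion free, the three invariants of $G\times\zz^n$ lie within one of each other for all large $n$.

Some restriction on $n$ is needed in parts (2) and (3) of Theorem~\ref{prodthm}, as the exceptional values $q(\zz^3)=2$ and $q(\zz^5)=6$ of~\cite{kl} show. The threshold given by our proof is very large. It would be interesting to find the true one for powers of free groups and surface groups.

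\end{document}
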